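\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Divergence of Teichm\"uller deformations]{Divergence of Teichm\"uller deformations and prescribed flows on parabolic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be an integrable holomorphic quadratic differential on a hyperbolic Riemann surface $X$. The rays of its Teichm\"uller disk are known to converge to the Thurston boundary in every direction when $X$ is the unit disk, and in almost every direction when $X$ is compact. We construct a parabolic surface $X$ and a differential $\varphi=\omega^2$ for which no ray converges. In addition, the straight line flows of $\omega$ can be prescribed in almost all directions at once. A measurable family of probability preserving flows is realized, up to a null set of directions, by a translation surface of area one if and only if almost all of its members are aperiodic.
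\end{abstract}

\section{Introduction}

Let $X=\mathbb{D}/\Gamma$ be a hyperbolic Riemann surface and $T(X)$ its Teichm\"uller space. A nonzero integrable holomorphic quadratic differential $\varphi$ on $X$ defines the {\it Teichm\"uller disk}
$$
D_\varphi:\mathbb{D}\to T(X),\qquad D_\varphi(\lambda)=\big[\lambda\overline{\varphi}/|\varphi|\big].
$$
The space $T(X)$ has a Thurston boundary, which consists of projective bounded measured laminations (See \cite{BS} and \S\ref{sec:thurston}). This paper is about the boundary values of $D_\varphi$.

For $X=\mathbb{D}$, Hakobyan and \v Sari\'c \cite{HS} proved that every ray of $D_\varphi$ converges. Miyachi and \v Sari\'c \cite{MS} proved that $D_\varphi$ extends to a homeomorphism of the closed disk, so that the type of approach to the circle plays no role. The limit is a foliation in which each leaf is weighted by the reciprocal of its length. For compact $X$, almost every ray converges. Indeed, almost every direction is uniquely ergodic by Kerckhoff, Masur and Smillie \cite{KMS}, and such rays converge by Masur \cite{Mas}. The exceptional rays may diverge (See \cite{Len}, \cite{LLR}, \cite{CMW}, \cite{LMR}, and \cite{Len2} for limit sets of whole disks). Dong and Hakobyan \cite{DH} found divergent rays in $T(\mathbb{D})$, directed by non-integrable differentials.

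Between these two cases lie the surfaces of infinite type which are {\it parabolic}, that is, which have no Green's function. They are exactly the infinite type surfaces on which the cross-cut trajectories of every integrable differential have measure zero \cite{Sar}. The weighted foliation of \cite{HS} therefore vanishes on them, as it does on compact surfaces. We show that on such a surface the disk can fail to have a boundary value in any direction.

\begin{theorem}[Teichm\"uller deformation without limits]\label{thm:nolimit}
There are a parabolic Riemann surface $X$ and a holomorphic one-form $\omega$ of area one on $X$ such that the following holds for $\varphi=\omega^2$. For every $e^{i\theta}\in S^1$, the ray $D_\varphi(te^{i\theta})$ has no limit in the Thurston bordification as $t\to1$. It accumulates, in the weak* topology, on infinitely many distinct projective geodesic currents. If $e^{i\theta}\ne-1$, the same is true along every path in $\mathbb{D}$ which ends at $e^{i\theta}$.
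\end{theorem}

\begin{remark}[Types of approach]
The last statement includes horocycles and paths which stay outside every horoball. We do not treat non-radial paths ending at $-1$. Our methods say nothing about the exceptional directions on compact surfaces.
\end{remark}

For a compact surface, convergence is deduced from the dynamics of the straight line flows. These flows are severely restricted: almost all of them are ergodic, all have zero entropy, and none is mixing \cite{Kat}. For surfaces of infinite type and finite area, ergodicity is known under additional hypotheses \cite{Hoo}, \cite{Tre}, and Trevi\~no \cite{Tre} singled out parabolic surfaces as a natural class to study. A {\it single} direction is known to be very flexible. Arnoux, Ornstein and Weiss \cite{AOW} realized every aperiodic transformation as an infinite interval exchange. Lindsey and Trevi\~no \cite{LT} realized every ergodic aperiodic flow of finite entropy as a vertical flow (See also \cite{Gor}). These constructions do not control the other directions.

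Our second theorem determines what can happen in all directions together. Let $Y=[0,1]$ with Lebesgue measure. A {\it measurable family of flows} is a Borel map $(\theta,t,y)\mapsto T^\theta_ty$ from $(0,\pi)\times\mathbb{R}\times Y$ to $Y$ such that each $T^\theta$ is a measure preserving flow. A flow is {\it aperiodic} if its fixed and periodic points form a null set.

\begin{theorem}[Prescribed flows in almost every direction]\label{thm:flows}
Let $\{T^\theta\}$ be a measurable family of flows, almost all of which are aperiodic. There are a parabolic Riemann surface $X$ and a holomorphic one-form $\omega$ of area one on $X$ such that, for almost every $\theta\in(0,\pi)$, the unit speed flow of $\omega$ in direction $\theta$ is measurably isomorphic to $T^\theta$. The pair $(X,\omega)$ can be chosen so that it also satisfies Theorem \ref{thm:nolimit}.
\end{theorem}

\begin{remark}[Sharpness and examples]
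Aperiodicity is necessary, because closed orbits lie in cylinders and a translation surface has only countably many maximal cylinders. By Theorem \ref{thm:flows}, it is the only constraint. For instance, almost every direction can be isomorphic to one given horocycle flow. The entropy can be any measurable function of the direction, and the ergodic directions can form any measurable set, up to a null set. Almost every direction can be Bernoulli while no Teichm\"uller ray converges.
\end{remark}

The main tool is Proposition \ref{prop:steer}. It says that finitely many horizontal cuts, placed in an arbitrarily thin strip, change the first return maps to a segment into any prescribed continuous family, up to a small error. Its proof rests on the fact that every polynomial in $s$ is a sum of functions of the quantities $\xi+js$. The idea of prescribing behavior in almost all directions at once goes back to Falconer's theorem on projections \cite{Fal}. The inductive scheme combines cutting and stacking, as in \cite{AOW}, with successive approximations in the manner of Anosov and Katok \cite{AK}. The length estimates in \S\ref{sec:length} use the weight introduced in \cite{HS}. Divergence comes from letting different parts of the surface dominate at different times, as in \cite{Len} and \cite{DH}.

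\section{Thurston boundary and lengths of closed geodesics}\label{sec:thurston}

The space of oriented geodesics of $\mathbb{D}$ is $(S^1\times S^1)\setminus diag$. Its Liouville measure $L$ is determined by
$$
L([a,b]\times[c,d])=\log\frac{(c-a)(d-b)}{(d-a)(c-b)}.
$$
A {\it geodesic current} on $X=\mathbb{D}/\Gamma$ is a $\Gamma$-invariant positive Radon measure on this space. A point of $T(X)$ is represented by a quasisymmetric map $f$ of $S^1$ which conjugates $\Gamma$ to a Fuchsian group, and it defines the current $\mathcal{L}(f)=f^*L$. A sequence $f_j$ converges to the projective class of a current $\mu\neq0$ if $c_j\mathcal{L}(f_j)\to\mu$ in the weak* topology for some $c_j>0$. Such a limit is unique. This is the convergence proved in \cite{HS} and \cite{MS}. The uniform weak* topology of \cite{BS} is finer, so a path with two distinct weak* limit points diverges in both senses.

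We use three standard facts on parabolic surfaces (See \cite{AS}). A surface is parabolic if infinitely many disjoint annuli of the same modulus separate a fixed compact disk from the ideal boundary. The removal of a closed countable set preserves parabolicity. If $\mathbb{D}/\Gamma$ is parabolic, then $\Gamma$ is of the first kind.

\begin{lemma}\label{lem:currents}
Let $\Gamma$ be of the first kind. Let $f_j\in T(X)$ have length functions $\ell_j$, and let $c_j>0$ satisfy $\sup_jc_j\ell_j(\gamma)<\infty$ for every closed geodesic $\gamma$. Then a subsequence of $c_j\mathcal{L}(f_j)$ converges to a current $\mu$. Along this subsequence $c_j\ell_j(\gamma)$ tends to a number $i(\mu,\gamma)$, which depends only on $\mu$ and $\gamma$ and is homogeneous in $\mu$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ be hyperbolic with fixed points $a,b$, and let $x\in S^1\setminus\{a,b\}$. Let $B(g,x)$ be the product of the arc from $x$ to $gx$ which avoids $a,b$ and the closed arc between $a$ and $b$ which avoids $x$. The cross-ratio formula gives $\mathcal{L}(f_j)(B(g,x))=\ell_j(g)$. Since axes are dense in the space of geodesics, the interiors of these boxes cover that space. Hence the currents $c_j\mathcal{L}(f_j)$ are locally bounded, and a subsequence converges to some $\mu$.

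The side $[x,gx)\times\{a\}$ has infinitely many disjoint translates inside one compact set, so it is $\mu$-null. The same holds with $b$ in place of $a$. The other two sides are null for all but countably many $x$. For such $x$ we get $c_j\ell_j(g)\to\mu(B(g,x))$, and we call this number $i(\mu,g)$.
\end{proof}

\section{Hyperbolic length and lengths of trajectories}\label{sec:length}

A {\it translation surface} is a Riemann surface $X$ with a nonzero holomorphic one-form $\omega=dx+i\,dy$. For an unoriented direction $v$, let $\nu_v$ be the Euclidean measure transverse to $v$. Let $X_{v,K}$ be the surface obtained by contracting the direction $v$ by a factor $K\ge1$, and let $\ell_{v,K}$ be its hyperbolic length function. For $\varphi=\omega^2$ we have $D_\varphi(\lambda)=X_{v,K}$ with $K=\frac{1+|\lambda|}{1-|\lambda|}$. Here $v$ depends continuously on $\arg\lambda$, and it is horizontal exactly when $\lambda<0$.

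\begin{lemma}\label{lem:upper}
Let $W$ be a translation surface without zeros, $\gamma$ a closed polygonal curve in $W$, and $\Theta$ a compact set of directions. Let $l_v(z)\in(0,\infty]$ be the length of the maximal segment of direction $v$ through $z$ in $W$, with $l_v=\infty$ on closed trajectories. Suppose that $\int_\gamma d\nu_v/l_v<M$ for all $v\in\Theta$. Then there is $K_0$ such that
$$
\ell_{v,K}(\gamma)\le 5KM\qquad(v\in\Theta,\ K\ge K_0)
$$
on every hyperbolic translation surface which contains $W$.
\end{lemma}

\begin{proof}
By compactness it is enough to treat the directions near one $v_0\in\Theta$. The function $1/l_{v_0}$ is upper semicontinuous. Choose a continuous $g>1/l_{v_0}$ on $\gamma$ with $\int_\gamma g\,d\nu_{v_0}<M$. Each $z\in\gamma$ lies in the interior of an immersed closed rectangle whose sides parallel to $v_0$ are longer than $1/g(z)$. We can therefore divide $\gamma$ into finitely many segments $a_i$, each in the interior of such a rectangle of length $l_i$, with $\sum\nu_{v_0}(a_i)/l_i<M$. After slightly rotating the rectangles, the same holds for all $v$ near $v_0$. Moreover, each $a_i$ stays at a distance at least $d>0$ from the boundary of its rectangle.

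Replace $a_i$ by the homotopic path which moves parallel to $v$ to the middle of the rectangle, crosses along the middle line, and moves back. By the Schwarz lemma, the hyperbolic density at the center of an immersed flat disk of radius $R$ is at most $2/R$. In $X_{v,K}$ the density on the middle line is thus at most $4K/l_i$, once $K$ is large. The other two parts have flat length at most $l_i/K$ and density at most $2K/d$. The total length is at most $4KM+O(1)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $X$ be a hyperbolic translation surface and $\gamma$ a non-separating closed straight line which avoids the zeros. Let $\Lambda$ be a finite union of disjoint closed segments disjoint from $\gamma$, and $\Theta$ a compact set of directions transverse to $\gamma$. Let $G_v\subset\gamma$ be the set of points whose maximal segment of direction $v$ in $X\setminus\Lambda$ has both ends on $\Lambda$, and let $l_v$ be the length of this segment. Suppose that $\int_{G_v}d\nu_v/l_v>M$ for all $v\in\Theta$. Then for every $K\ge1$ there is a finite set $P\subset\Lambda$ such that, on $X\setminus P$,
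$$
\ell_{v,K}(\gamma)>\pi KM\qquad(v\in\Theta).
$$
\end{lemma}

\begin{proof}
Fix $v$ and work in $X_{v,K}$. Let $\ell'$ be the length of $\gamma$ on $X\setminus\Lambda$, and pass to the annular cover of $X\setminus\Lambda$ associated with $\gamma$. The trajectories cross the closed lift of $\gamma$ always in the same sense, so each crosses it at most once. Hence the segments through $G_v$ lift to disjoint arcs which join the two ends of the annulus. They have flat lengths $l_v/K$. By the Cauchy--Schwarz inequality their modulus is at least $K\int_{G_v}d\nu_v/l_v$. The family of all arcs joining the two ends has modulus $\ell'/\pi$. Thus $\ell'>\pi KM$.

Let $P_j$ be increasing finite sets whose union is dense in $\Lambda$. The lengths of $\gamma$ on $X\setminus P_j$ increase with $j$. Suppose that they are all at most $\ell$. Then there are holomorphic maps $f_j$ from an annulus of modulus $\pi/\ell$ into $X\setminus P_j$ which send the core to a curve homotopic to $\gamma$. These curves have bounded length in $X$, so they stay in a compact set. Hence a subsequence of $f_j$ converges to a nonconstant map $f$ into $X$. By Hurwitz's theorem $f$ omits all the $P_j$. Its image is open, so it omits $\Lambda$.

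For large $j$, the image of the core under $f$ is homotopic to $\gamma$ in $X\setminus P_j$. Once each segment of $\Lambda$ carries two punctures, distinct free homotopy classes of $X\setminus\Lambda$ remain distinct in $X\setminus P_j$. The Schwarz lemma now gives $\ell'\le\ell$.

So for each $v$ some $P_j$ gives the required strict inequality. This inequality is open in $v$ and persists when $j$ grows. The lemma follows by compactness of $\Theta$.
\end{proof}

\section{First return maps in all directions}\label{sec:return}

From now on $\phi^s_t$ denotes the flow with velocity $(s,1)$, and we call $s$ its {\it slope}. We ignore orbits which hit a zero or an endpoint of a cross-section.

Let $J$ be a finite union of open intervals, placed with disjoint closures in a long circle $\mathbb{T}$. Let $R_u$ be the rotation of $\mathbb{T}$ by $u$. The group $\Aut(J)\subset\Aut(\mathbb{T})$ of Lebesgue measure preserving automorphisms carries the right-invariant metric
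$$
d(\sigma,\tau)=\int\operatorname{dist}(\sigma x,\tau x)\,dx .
$$
This metric induces the weak topology, in which $\sigma_j\to\sigma$ means that $|\sigma_jA\,\triangle\,\sigma A|\to0$ for every measurable $A$. It makes $\Aut(J)$ a topological group. Permutations of equal small intervals, compactly contained in $J$, are dense in it (See \cite{Hal}).

A {\it filter} is a finite list of heights $y_1<\dots<y_k<0$, together with interval exchanges $\tau_1,\dots,\tau_k$ supported in a compact subset of $J$. Its {\it thickness} is $|y_1|$, and its {\it scattering maps} are
$$
\Sigma_s=(R_{-sy_k}\tau_kR_{sy_k})\circ\dots\circ(R_{-sy_1}\tau_1R_{sy_1}).
$$
Geometrically, we cut the horizontal line at height $y_i$ and glue the point $x$ of its lower bank to the point $\tau_i(x)$ of its upper bank. A line of slope $s$ which would have reached height $0$ at $x$ now reaches it at $\Sigma_s(x)$.

\begin{lemma}\label{lem:filter}
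Let $\sigma:[-S,S]\to\Aut(J)$ be continuous and let $\varepsilon>0$. There are arbitrarily thin filters, all supported in one compact subset of $J$, such that $d(\Sigma_s,\sigma_s)<\varepsilon$ for all $|s|\le S$.
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the set of continuous paths $\sigma$ for which the conclusion holds for every $\varepsilon$. It is closed under uniform limits, and it contains each constant path whose value is a compactly supported interval exchange. It is also closed under pointwise composition. Indeed, we may put one filter below another by lowering it by the thickness $\eta$ of the upper one. This conjugates its scattering maps by $R_{s\eta}$, which tends uniformly to the identity as $\eta\to0$.

Let $A,A'$ be disjoint intervals of length $a$, compactly contained in $J$. Place them end to end to form the circle $\mathbb{R}/2a\mathbb{Z}$. We claim that for every continuous function $p$, the path which rotates this circle by $p(s)$ and fixes the rest of $J$ lies in $\mathcal{F}$. By the Weierstrass theorem we may assume that $p$ is a polynomial, of degree $k$. The identity
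$$
q!\,s^q=\sum_{j=0}^q(-1)^{q-j}\binom{q}{j}(\xi+js)^q
$$
provides polynomials $f_0,\dots,f_k$ such that
\begin{equation}\label{eq:poly}
p(s)=\sum_{j=0}^kf_j(\xi+js)\qquad\text{for all }\xi,s\in\mathbb{R}.
\end{equation}
Divide $A$ and $A'$ into cells of the same small length $\lambda$. Let $u(x)\in[0,\lambda)$ be the distance from $x$ to the left end of its cell. For $\eta>0$ and $0\le j\le k$, put
$$
y_j=(j-k-1)\eta,\qquad \tau_j(x)=x+\lambda\Big\lfloor\frac{f_j(u(x)/\eta)}{\lambda}\Big\rfloor\pmod{2a}.
$$
The map $\tau_j$ preserves $u$ and shifts the cells by an amount which is a step function of $u$. It is therefore an interval exchange of $A\cup A'$.

Suppose that $x$ is farther than $(k+1)S\eta$ from the ends of all cells. If $x\notin A\cup A'$, then $\Sigma_s(x)=x$. Otherwise its line meets height $y_j$ in some cell at the position $u(x)+sy_j=\eta(\xi+js)$, where $\xi=u(x)/\eta-(k+1)s$. By \eqref{eq:poly}, its total displacement differs from $p(s)$ by at most $(k+1)\lambda$. Letting first $\eta$ and then $\lambda$ tend to $0$ proves the claim. In particular, we can pass from the identity to the transposition of $A$ and $A'$ during any given interval of slopes, and change nothing outside $A\cup A'$.

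Now let $\sigma$ be arbitrary. Choose $-S=s_0<\dots<s_N=S$ and permutations $\pi_0,\dots,\pi_N$ of one family of equal intervals, such that $\pi_{i-1}$ and $\pi_i$ are within $\varepsilon$ of $\sigma_s$ for $s\in[s_{i-1},s_i]$. Divide each interval of the family into $Q$ equal parts. Call the union of the $q$-th parts the $q$-th layer. Every $\pi_i$ preserves every layer, and on each layer $\pi_i\pi_{i-1}^{-1}$ is a product of transpositions.

Assign to these transpositions, layer after layer, consecutive subintervals of $[s_{i-1},s_i]$. Turn on each transposition during its own subinterval. The product of all the resulting paths, applied after $\pi_0$, belongs to $\mathcal{F}$. For $s\in[s_{i-1},s_i]$, it agrees with $\pi_{i-1}$ or with $\pi_i$ on every layer but one. Its distance from $\sigma_s$ is thus at most $2\varepsilon+|\mathbb{T}||J|/Q$. Hence $\sigma\in\mathcal{F}$.
\end{proof}

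The last step also joins any two permutations of the same intervals by a path. Step functions with such values approximate every Borel map in measure. Therefore
\begin{equation}\label{eq:borel}
\text{every Borel map }[-S,S]\to\Aut(J)\text{ is a limit in measure of continuous maps.}
\end{equation}

\begin{proposition}\label{prop:steer}
Let $Z$ be a compact translation surface, possibly disconnected. Let $J\subset Z$ be a finite union of disjoint open horizontal segments whose closures contain no zero. Let $s\mapsto U_s\in\Aut(J)$ be continuous on $[-S,S]$, and let $\varepsilon>0$. Finitely many horizontal cuts, in an arbitrarily thin strip below $J$, turn $Z$ into a compact translation surface $Z'$ with the following properties for all $|s|\le S$.
\begin{itemize}
\item[1.] The first return time to $J$ is the same in $Z'$ as in $Z$. An orbit from $J$ is unchanged, except during its final passage through the strip before it returns.
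\item[2.] The first return map to $J$ in $Z'$ is within $\varepsilon$ of $U_s$.
\end{itemize}
The cuts can be chosen to join the strips below all the components of $J$.
\end{proposition}

\begin{proof}
Let $P_s\in\Aut(J)$ be the first return map in $Z$. For a fixed slope, almost every orbit returns to $J$, and its return point varies continuously with the slope. Thus $s\mapsto P_s$ is continuous. Apply Lemma \ref{lem:filter} to $\sigma_s=U_sP_s^{-1}$, and carry out the filter in the strip below $J$. Take its thickness $\eta$ so small that $S\eta$ is less than the distance from its support to the endpoints of $J$. Then an orbit which meets a cut stays in the strip and reaches $J$, at the same time as it did in $Z$. The new return map is $\Sigma_sP_s$, and $d(\Sigma_sP_s,U_s)=d(\Sigma_s,\sigma_s)$. For the last statement, add cuts which exchange very short intervals in different components.
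\end{proof}

\section{Proof of the Theorems}

\subsection{A sequence of compact surfaces}
Fix a family $\{T^\theta\}$ as in Theorem \ref{thm:flows}. For Theorem \ref{thm:nolimit} alone, any such family will do. When $(s,1)$ has direction $\theta$, write $T^s_t=T^\theta_{t\sqrt{1+s^2}}$. We often omit the superscript $s$. Give the set of slopes a probability measure equivalent to Lebesgue measure. Put
$$
\epsilon_n=4^{-n-3},\qquad\delta_0=\epsilon_0,\qquad\delta_{n+1}=\epsilon_n\delta_n,
$$
so that $\delta_n\le\epsilon_n$. Fix integers $0\le m(n)<n$, for $n\ge1$, which take each nonnegative value infinitely often.

We will construct compact connected translation surfaces $Z_n$ of area $1-\delta_n$ out of tori
$$
E_n=(\mathbb{R}/w_n\mathbb{Z})\times(\mathbb{R}/h_n\mathbb{Z}),\qquad h_0=1,\qquad h_{n-1}/2\in h_n\mathbb{Z}.
$$
In $E_n$, let $C_n=\{y=0\}$ and $C_n^*=\{x=0\}$. At height $h_n/2$ we place an open horizontal segment $I_{n+1}$, the {\it gate}. For $n\ge1$ we also place there a closed horizontal segment $\Lambda_n$ of length $r_n$, the {\it slit}. Let $\Delta_{n+1}$ be the closed disk of radius $|I_{n+1}|$ about the midpoint of the gate. We require that the concentric disk of three times this radius be embedded and have radius less than $h_n/8$. We also require that this larger disk, $\Lambda_n$ and $C_n^*$ be pairwise disjoint.

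We start with $Z_0=E_0$ and any such gate $I_1$. For $n\ge1$, the surface $Z_n$ is obtained from $Z_{n-1}\sqcup E_n$ by Proposition \ref{prop:steer}, applied to
$$
J_n=I_n\sqcup(C_n\setminus C_n^*)
$$
with some $S_n\ge n$. The strip is thinner than $h_n/4$ and than $|I_n|/2$. Its part below $I_n$ therefore lies in $\Delta_n$. Put $J_0=C_0$. The height $y$ is well defined modulo $h_n$ on $Z_n$, so return times to $I_{n+1}$ are multiples of $h_n$.

The connected open surfaces $X_n=Z_n\setminus\Delta_{n+1}$ are not affected by later cuts. They increase to a translation surface
$$
X^0=\bigcup_nX_n
$$
of area one, which coincides with $\bigsqcup E_n$ up to a null set. Put $X_{-1}=\emptyset$. The surface $X^0$ has infinite genus, because $C_n$ and $C_n^*$ meet once. It is parabolic, because each $\Delta_{n+1}$ is surrounded by a separating round annulus with ratio of radii $3$. The length of $\partial X_n$ tends to $0$. Hence, in each direction, the set of points which leave every $X_n$ within a given time is null, and almost every orbit is complete.

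For a set $A$ at height $h_n/2$ in $E_n$, let $\hat A\subset C_n$ be its {\it shadow}, the set of points which flow into $A$ in time $h_n/2$. It depends continuously on the slope. We need two notions.

\medskip
\noindent{\bf Threads.} Let $m\le n$ and $|s|\le m$, and let $U$ be the first return map to $J_n$ in $Z_n$. Let $A$ be $I_{n+1}$ or $\Lambda_n$. We define by induction on $n$ when $x\in A$ is an {\it $m$-thread}. If $m=n$, this means that $U\hat x\in\hat A$. If $m<n$, it means that $U\hat x$ is an $m$-thread of $I_n$ and that $U^2\hat x\in\hat A$.

The orbit of an $m$-thread descends through the gates to $E_m$ and comes back, making one vertical turn in each of $E_m,\dots,E_n$. By induction and Proposition \ref{prop:steer}, it has the following properties:
\begin{equation}\label{eq:thread}
\begin{gathered}
\text{it returns to $A$ at time $h_m+\dots+h_n\le2h_m$,}\\
\text{it crosses $C_m$, and it does not meet $X_{m-1}$.}
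\end{gathered}
\end{equation}
For $A=I_{n+1}$, being an $m$-thread is an open condition on $(x,s)$. Every point of $I_1$ is a $0$-thread.

\medskip
\noindent{\bf Towers.} We will also choose numbers $H_n\in h_n\mathbb{Z}$, with $H_0=1$ and $H_n\to\infty$. An {\it $n$-tower} for the slope $s$ consists of the following data. There is a set $B\subset I_{n+1}$ on which the first return time to $I_{n+1}$ in $Z_n$ equals $H_n$. The set
$$
D=\{\phi_tb:b\in B,\ 0\le t<H_n\}
$$
has area at least $1-\delta_n-\delta_{n+1}$. Finally, there is a measure preserving injection $\Phi:D\to Y$ of the form $\Phi(\phi_tb)=T_t\beta(b)$.

We select $n$-towers, in a Borel way, for a set of slopes which we call {\it $n$-good}. No slope is $0$-good. Let $V_n:L^2(Y)\to L^2(X^0)$ be the partial isometry given by $V_nf=f\circ\Phi$ on $D$ and $V_nf=0$ elsewhere.

On $Y$, and on each $E_k$ as soon as it is defined, fix a sequence of functions bounded by $1$ whose span is dense in $L^2$. The {\it test functions of stage $n$} are the first $n$ of these on $Y$ and on each $E_k$ with $k<n$.

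\begin{proposition}\label{prop:induction}
The surfaces can be chosen so that the following hold for every $n\ge1$.
\begin{itemize}
\item[(A)] For all $m\le n$ and $|s|\le m$, the gate $I_{n+1}$ contains an $m$-thread.
\item[(B)] For $m=m(n)$ and all $|s|\le m$, the points of $\Lambda_n$ which are not $m$-threads have measure at most $r_n/n$. Moreover, $2|I_{n+1}|\le r_n/n$.
\item[(C)] Outside a set of slopes of probability $2^{-n}$, we have $|s|\le S_n$ and $s$ is $n$-good. If such a slope is also $(n-1)$-good, then
$$
\|V_nf-V_{n-1}f\|^2\le41\epsilon_{n-1},\qquad\|V_n^*g-V_{n-1}^*g\|^2\le41\epsilon_{n-1}
$$
for all test functions $f$ on $Y$ and $g$ on $X^0$ of stage $n$.
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:induction}}
Assume that $Z_{n-1}$ has been constructed. Write
$$
I=I_n,\quad H=H_{n-1},\quad\epsilon=\epsilon_{n-1},\quad\delta=\delta_{n-1},\quad\delta'=\delta_n=\epsilon\delta.
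$$
Let $B,D,\Phi,\beta$ describe the $(n-1)$-tower, with $B=\emptyset$ when the slope is not $(n-1)$-good. We will {\it discard} slopes finitely many times, with total probability less than $2^{-n}$. Discarded slopes are exempt from (C), but not from (A) and (B).

\medskip
\noindent{\it Step 1: the new torus.}
The flow on $Z_{n-1}$ is minimal for all but countably many slopes. Choose $S=S_n\ge n$ and $L\ge1$ so that, after discarding, $|s|\le S$, almost every orbit meets $I$, and the return time to $I$ is at most $L$.

Identify $D$ with $B\times[0,H)$. Consider the finitely many functions $F=f\circ\Phi$ and $F=g|_D$, where $f$ and $g$ are test functions of stage $n$. Each can be approximated in $L^2$ by uniformly continuous functions. After discarding, there is therefore a number $\kappa>0$ with the following property. If $\Psi$ is a measure preserving injection of a set $M\subset D$ into $D$ which moves each coordinate by at most $\kappa$, then
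\begin{equation}\label{eq:kappa}
\|F\circ\Psi-F\|^2_{L^2(M)}\le\epsilon .
\end{equation}
Choose $h=h_n$ dividing $h_{n-1}/2$, with $2h\le\kappa$ and $4h\le\epsilon H$. This determines the torus $E_n$, of area $\delta-\delta'$, and the section $J=J_n$. All return times to $J$ are multiples of $h$. Divide $I$ into intervals of length at most $\kappa$, and call their intersections with $B$ {\it cells}.

\medskip
\noindent{\it Step 2: room for the threads.}
Let $m<n$. By the inductive hypothesis and openness, $[-m,m]$ is covered by finitely many relatively open sets $O_i$ such that some interval $Q_i\subset I$ consists of $m$-threads for all $s\in O_i$. Do this once for each $m<n$, and a second time for $m=m(n)$. After shrinking them, all the intervals $Q_i$ are pairwise disjoint.

Take a partition of unity $\psi_i$ subordinate to one of these covers, and let $c\le\min|Q_i|$. The initial parts of the $Q_i$ of lengths $c\psi_i(s)$ form a set of $m$-threads of measure $c$, which depends continuously on $s$. We keep this set constant for $s\ge m$ and for $s\le-m$.

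Choose the slit $\Lambda_n$ with length $r=r_n\le\min|Q_i|$ so small that $3Lr\le\delta_{n+1}/2$. Then choose $H'=H_n\in h\mathbb{Z}$ so large that
\begin{equation}\label{eq:Hprime}
4(H+L)\le\delta'H',\qquad 4/H'\le r/n,
\end{equation}
and that $E_n$ has room for a gate $I_{n+1}$ of length $2/H'$. In this gate take disjoint intervals $A_0,\dots,A_n$, each of length $e=1/(2(n+1)H')$. The construction above gives pairwise disjoint sets $G_m(s)$ of $m$-threads of measure $e$, for $m<n$, and $G(s)$ of $m(n)$-threads of measure $r$. Put
$$
N_s=G(s)\cup\hat\Lambda_n\cup\bigcup_{m<n}G_m(s)\cup\bigcup_{m\le n}\hat A_m .
$$
Let $\iota_s$ be the involution of $N_s$ which exchanges $G(s)$ with $\hat\Lambda_n$, exchanges $G_m(s)$ with $\hat A_m$ for $m<n$, and fixes $\hat A_n$. We take it to preserve measure and order on each of these sets, so that it is continuous in $s$.

The set $N_s\cup\hat I_{n+1}$ has measure at most $3r$. For a slope which has not been discarded, the orbits from this set, up to their first return to $J$, cover an area at most $\delta_{n+1}/2$.

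\medskip
\noindent{\it Step 3: a tower on the rest of $J$.}
Fix a slope which has not been discarded. Remove $N_s$ from $B$. If the slope is $(n-1)$-good, the tower $D$ still has area at least $1-\delta-2\delta'$.

A {\it letter} will be a subset of $J\setminus N_s$ on which the return time to $J$ is constant. This constant is its {\it duration}. We use the cells, of duration $H$, and the two letters
$$
\mathsf{o}=\hat I_{n+1}\setminus N_s,\qquad\mathsf{f}=C_n\setminus(\hat I_{n+1}\cup N_s),
$$
of duration $h$. The measure of $\mathsf{o}$ is $3/(2H')$. The area above $\mathsf{f}$ is at least $\delta-2\delta'$. A {\it word} is a sequence of letters of total duration $H'$ in which $\mathsf{o}$ occurs in the first place and nowhere else. A word of {\it weight} $p$ uses a part of measure $p$ of a letter for each occurrence of that letter. We will use up $J\setminus(N_s\cup\hat I_{n+1})$ by finitely many weighted words.

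Apply the Rokhlin lemma for aperiodic flows \cite{Lin} to the single flow $(s,y)\mapsto(s,T^s_ty)$. After discarding, it gives for each slope a set $W$ with a nonatomic measure $\lambda$, such that $(y,t)\mapsto T_ty$ is a measure preserving injection of $W\times[0,H')$ into $Y$ and
$$
1-\delta'\le H'\lambda(W)\le1 .
$$

Suppose that the slope is $(n-1)$-good. For $y\in W$, let $t_1<\dots<t_k$ be the times in $[h,H'-H]$ at which $T_ty\in\beta(B)$. They differ by at least $H$. Round them down to multiples $\bar t_i$ of $h$. The {\it word of $y$} begins with $\mathsf{o}$, has the cell containing $\beta^{-1}(T_{t_i}y)$ at time $\bar t_i$, and has $\mathsf{f}$ in all remaining places. Let $W_u$ be the set of points with word $u$.

Give each word $u$, for the moment, the weight $\lambda(W_u)$. Since $\Phi$ is injective and preserves measure, no cell is used beyond its measure. The part of $W\times[0,H')$ not covered by the time intervals $[t_i,t_i+H)$ has measure at most
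\begin{equation}\label{eq:gaps}
\delta+2\delta'+3H/H'\le\delta+3\delta'=(1+3\epsilon)\delta .
\end{equation}
This bounds the area needed above $\mathsf{f}$. We now reduce the weights to $(1-6\epsilon)\lambda(W_u)$ and call these the {\it copied} words. They need an area at most $\delta-3\delta'$ above $\mathsf{f}$, so an area at least $\delta'$ is left. If the slope is not $(n-1)$-good, there are no copied words, and the same amount is available.

Group the unused points of $I\setminus N_s$ by their return time $t\le L$, and regard each group as a letter. Use up this letter in the word made of $\mathsf{o}$, then $\lfloor(H'-h)/t\rfloor$ copies of the letter, then copies of $\mathsf{f}$. The copies of $\mathsf{f}$ have total duration less than $L$. By \eqref{eq:Hprime}, these words need an area at most $L/(H'-h-L)\le\delta'$ above $\mathsf{f}$. Use up the rest of $\mathsf{f}$ in the word $\mathsf{o}\mathsf{f}\cdots\mathsf{f}$.

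The total weight is at most $1/(H'-h)\le3/(2H')$, so the letter $\mathsf{o}$ suffices. Cut the letters into disjoint {\it levels}, one for each place in each word. The levels account for all the area of $Z_{n-1}\sqcup E_n$ except at most $\delta_{n+1}/2$. Since that area is $1-\delta'$, the total weight is at most $\lambda(W)$. Hence there is a measure preserving injection $\beta'$ of the union of the first levels into $W$ which sends the first level of each copied word $u$ into $W_u$.

Define $U_s^0\in\Aut(J)$ as follows. It equals $\iota_s$ on $N_s$. It carries each level of a word onto the next, and the last onto the first. It fixes the unused part of $\mathsf{o}$. For a discarded slope, let $U_s^0$ be $\iota_s$ on $N_s$ and the identity elsewhere.

In this step we only cut sets into pieces of given measure and matched sets of equal measure. If both operations are done with distribution functions, all the objects are Borel in $s$.

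\medskip
\noindent{\it Step 4: the surface $Z_n$.}
Identify $J\setminus N_s$ with $J\setminus N_0$ by the map which preserves order and measure. This identification is continuous in $s$. By \eqref{eq:borel}, the family $U^0_s$ is therefore a limit in measure of continuous families $U_s$ on $[-S,S]$ which equal $\iota_s$ on $N_s$. Apply Proposition \ref{prop:steer} to such a family. Let $Z_n$ be the resulting connected surface and $U'_s$ its return map to $J$.

The sets which make up $N_s$ vary continuously with $s$. If the error in Proposition \ref{prop:steer} is small enough, then for every $|s|\le S$, the map $U'_s$ carries all but an arbitrarily small part of each of them into its image under $\iota_s$. This gives (A) and, with \eqref{eq:Hprime}, also (B).

Call a point of a first level {\it regular} if its $U'_s$-orbit visits the levels of its word in order and then enters $\hat I_{n+1}$. There are finitely many levels. If both approximations are good enough, then after discarding, the irregular points have measure at most $\delta_{n+1}/(2H')$.

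Only the first levels meet $\hat I_{n+1}$, and return times to $J$ have not changed. So for regular $x$, the point $\phi_{h/2}x\in I_{n+1}$ first returns to $I_{n+1}$ at time $H'$. These points form the base of an $n$-tower $D'$, with
$$
\Phi'(\phi_{t+h/2}x)=T_t\beta'(x),\qquad0\le t<H'.
$$
The slopes which have not been discarded are the $n$-good ones.

\medskip
\noindent{\it Step 5: comparison of the two towers.}
Let the slope be both $(n-1)$-good and $n$-good. Let $M\subset D$ consist of the points $\phi_tb$, with $2h\le t<H-2h$, such that $b$ lies on the orbit of a regular point $x$, in a level of a copied word. By \eqref{eq:gaps},
$$
|M|\ge(1-6\epsilon)(1-\delta-4\delta')-\delta_{n+1}/2-4h/H\ge1-10\epsilon .
$$
Suppose that $b$ occurs at time $\bar t_i$ in the word of $x$. The point $y=\beta'(x)$ has the same word, so $T_{t_i}y=\beta(b')$ for some $b'$ in the same cell as $b$. The new cuts do not affect the orbit of $b$ up to time $t$. Consequently
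$$
\Phi'(\phi_tb)=T_{\bar t_i+t-h/2}\,y=\Phi(\phi_{t'}b'),\qquad t'=t+\bar t_i-t_i-h/2 .
$$
Thus $\Psi=\Phi^{-1}\Phi'$ is defined on $M$ and moves both coordinates by at most $\kappa$.

On $M$ we have $V_nf=(V_{n-1}f)\circ\Psi$. At the point $\Phi'(z)$, with $z\in M$, we have $V_n^*g-V_{n-1}^*g=g(z)-g(\Psi z)$. The complements of $M$ and of $\Phi'(M)$ have measure at most $10\epsilon$, and there the differences are bounded by $2$. Now \eqref{eq:kappa} gives (C). \qed

\subsection{Proof of Theorem \ref{thm:flows}}
By the Borel--Cantelli lemma, almost every slope satisfies (C) for all large $n$. Fix such a slope. Since $\sum\sqrt{\epsilon_n}<\infty$, the contractions $V_n$ and $V_n^*$ converge strongly, to operators $V$ and $V^*$. The domains and ranges of the maps $\Phi$ have measure tending to $1$. Hence $V$ is unitary and multiplicative on bounded functions. It is therefore induced by an isomorphism between the measure spaces $X^0$ and $Y$.

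Because $|s|\le S_{n+1}$, an orbit in the $n$-tower is also an orbit of $X^0$, except possibly during its last unit of time. So for fixed $t$ and bounded $f$,
$$
(V_nf)\circ\phi_t=V_n(f\circ T_t)
$$
outside a set of area at most $2\delta_n+2(|t|+1)/H_n$. This area tends to $0$. The isomorphism therefore conjugates $\phi^s_t$ to $T^s_t$ almost everywhere, for each $t$. By Mackey's theorem \cite{Mac}, the two flows are isomorphic. Returning to unit speed proves the first statement for $X^0$.

The surface of Theorem \ref{thm:nolimit}, constructed next, is $X^0$ minus a closed countable set. It is parabolic and has the same flows up to null sets. This will give the second statement.

\subsection{Proof of Theorem \ref{thm:nolimit}}
We will puncture $X^0$ at finitely many points of each slit. The threads do not apply to the horizontal direction, so we first add vertical slits for it.

Choose points $p_k\in E_k\setminus C_k^*$ at height $h_k/4$. Choose $r_n^*>0$ with
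$$
2r_n^*\le r_n/n,\qquad 4(n+1)^2r_{n+1}^*\le r_n^* .
$$
Take $r_n^*$ also so small that, for $k\le n$, the disk of radius $2r_n^*$ about $p_k$ is embedded, misses $C_k^*$, and has radius less than $h_k/8$. Let $\Lambda_n^*$ be the vertical segment from $p_{m(n)}+ir_n^*$ to $p_{m(n)}+2ir_n^*$. We will choose finite sets $P_n\subset\Lambda_n\cup\Lambda_n^*$ inductively, and put
$$
P=\bigcup_nP_n\cup\{p_0,p_1,\dots\},\qquad X=X^0\setminus P .
$$
The set $P$ is closed and countable.

Suppose that $P_1,\dots,P_{n-1}$ have been chosen. Let $F_n\subset Z_n$ be the union of these sets, the zeros, the slits $\Lambda_n$ and $\Lambda_n^*$, the disk $\Delta_{n+1}$, and the closed disks of radius $2r_{n+1}^*$ about $p_0,\dots,p_n$. Whatever the later choices are, $W_n=Z_n\setminus F_n$ is contained in $X$.

Write $m=m(n)$. Let $\Theta_m$ be the compact set which consists of the directions with $|s|\le m$ and the horizontal direction. Put
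$$
(\gamma_m,\varrho_n)=
\begin{cases}
(C_m,r_n)&\text{in a non-horizontal direction},\\
(C_m^*,r_n^*)&\text{in the horizontal direction}.
\end{cases}
$$
For $v\in\Theta_m$, consider the maximal segments of direction $v$ in $W_n$ which have finite length and meet $X_{n-1}$. We measure families of them by $\nu_v$, and claim the following.
\begin{itemize}
\item[1.] All these segments together have measure at most $3\varrho_n$.
\item[2.] Those which meet $X_{m-1}$ have measure at most $5\varrho_n/n$.
\item[3.] There is $c_m>0$ such that, when $n$ is large in terms of $m$, those which cross $\gamma_m$, have both ends on $\Lambda_n\cup\Lambda_n^*$ and have length at most $1/c_m$ have measure greater than $c_m\varrho_n$.
\end{itemize}

Suppose first that $|s|\le m$. The pieces of $F_n$ other than $\Lambda_n$ have total diameter at most $2r_n/n$. This bounds the measure of the segments which start on them. It also bounds the measure of the threads of $\Lambda_n$ which they interrupt. By (B), the remaining segments, apart from a measure $r_n/n$, are complete $m$-threads of $\Lambda_n$. The slit has transverse measure $r_n/\sqrt{1+s^2}$, and the three claims follow from \eqref{eq:thread}.

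In the horizontal direction, almost every trajectory of $Z_n$ is a circle in one of the tori. A finite segment which meets $X_{n-1}$ thus starts on $\Lambda_n^*$ or on one of the disks about $p_0,\dots,p_{n-1}$. These disks have total diameter at most $r_n^*/n$. The segments which start on $\Lambda_n^*$ lie in $E_m$, have length $w_m$ and cross $C_m^*$. The claims follow in this case too.

Fix a sequence of closed polygonal curves in $X^0$ which is uniformly dense among closed curves and contains all the $C_k$ and $C_k^*$. Let $\gamma$ be one of them, lying in $W_n\cap X_{n-1}$. Divide it into edges, each contained in the concentric half-size disk of an embedded flat disk of radius $d$ in $W_n$. Each crossing of an edge by a maximal segment lies on its own chord of that disk, of length at least $d$. A maximal segment of length $l$ therefore crosses $\gamma$ at most $Cl$ times, where $C$ depends only on $\gamma$ and on a lower bound for $\operatorname{dist}(\gamma,F_n)$. Hence $\int_\gamma d\nu_v/l_v$ is at most $C$ times the measure of the finite segments which meet $\gamma$.

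By claims 1 and 2 and Lemma \ref{lem:upper}, we can choose $K_n\ge n$ with the following property. For all $v\in\Theta_m$, and for each of the first $n$ curves which lies in $W_n\cap X_{n-1}$, we have on $X$
\begin{equation}\label{eq:up}
\ell_{v,K_n}(\gamma)\le20\,CK_n\varrho_n,
\qquad
\ell_{v,K_n}(\gamma)\le30\,CK_n\varrho_n/n\quad\text{if }\gamma\subset X_{m-1}.
\end{equation}
Next apply Lemma \ref{lem:lower} on $X^0\setminus(P_1\cup\dots\cup P_{n-1})$, with $\Lambda=\Lambda_n\cup\Lambda_n^*$, once to $C_m$ and once to $C_m^*$. By claim 3, it gives a finite set $P_n$ such that
\begin{equation}\label{eq:low}
\ell_{v,K_n}(\gamma_m)\ge\pi c_m^2K_n\varrho_n\qquad(v\in\Theta_m).
\end{equation}
If $n$ is too small for claim 3, take $P_n=\emptyset$. Further punctures can only increase lengths, so \eqref{eq:low} holds on $X$. This completes the construction.

Every closed curve of $X$ is homotopic in $X$ to a curve of our sequence which avoids $P$ and the zeros. For all large $n$, such a curve lies in $X_{n-1}$ and at a definite distance from $F_n$. So \eqref{eq:up} applies to it, with $C$ independent of $n$.

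Consider a path in $\mathbb{D}$ which ends at $e^{i\theta}\neq-1$, or the radius which ends at $-1$. There is $m_0$ such that, along the tail of the path, the direction $v$ either always satisfies $|s|\le m_0$ or is always horizontal. For every large $n$, the tail meets the circle on which $K=K_n$. Let $\ell_n$ be the length function at a point of intersection.

Fix $m\ge m_0$, and let $n\to\infty$ through the indices with $m(n)=m$. By \eqref{eq:up} and \eqref{eq:low},
$$
\sup_n\frac{\ell_n(\gamma)}{\ell_n(\gamma_m)}<\infty\quad\text{for every closed geodesic }\gamma,
\qquad
\frac{\ell_n(\gamma_k)}{\ell_n(\gamma_m)}\to0\quad\text{for }k<m .
$$
Lemma \ref{lem:currents}, with $c_n=1/\ell_n(\gamma_m)$, gives a limit point $[\mu_m]$ of the path such that
$$
i(\mu_m,\gamma_m)=1,\qquad i(\mu_m,\gamma_k)=0\quad(k<m).
$$
The projective currents $[\mu_m]$, for $m\ge m_0$, are therefore pairwise distinct, and the path has no limit. This proves Theorem \ref{thm:nolimit} and finishes the proof of Theorem \ref{thm:flows}. \qed

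\end{document}
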